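\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\Str}{\operatorname{Str}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Exact Local Hermitian Partners of $\mathcal{PT}$-symmetric Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every one-dimensional $\PT$-symmetric Hamiltonian with a polynomial potential of degree at least three and real eigenvalues is shown to be exactly isospectral, at any coupling, to a unique Hermitian Hamiltonian $p^2+v(x)$ with even $v$. The potential is real analytic and is given by a Fredholm determinant built from the eigenvalues. For $p^2+x^2+igx^3$, the formal local potential of Li and Wang is proved to be Borel summable to the exact one. In several variables, their non-degeneracy condition is shown to be necessary.
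\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bender and Boettcher \cite{BB}, many non-Hermitian $\PT$-symmetric Hamiltonians have been proved to have real spectra \cite{DDT,Shin02,Shin05,Ramond}. One would like an ordinary Hermitian Hamiltonian with the same energies. The perturbative metric operator supplies one, but it contains arbitrarily high powers of $p$ \cite{BBJ,Most}. Exact partners of the form $p^2+v(x)$ are known in special cases, notably for $-x^4$ \cite{BG,JM}. Li and Wang \cite{LW} proved that a local partner exists as a formal power series whenever the free part is non-degenerate. They conjugate the Hamiltonian to a function $H_N$ of the number operator, and then to a local $h_v=e^{-K}H_Ne^{K}$. In our units,\footnote{The Hamiltonian $\frac12p^2+\frac12m^2x^2+ig_0x^3$ of \cite{LW} is a rescaling of $\frac m2H_g$ with $g=2g_0m^{-5/2}$.} their result for $H_g=p^2+x^2+igx^3$ is
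\begin{equation}\label{LWseries}
h_v=p^2+x^2+\sum_{l\ge1}g^{2l}v_{2l}(x),\qquad v_2=\tfrac54x^4-\tfrac14,
\end{equation}
with even polynomials $v_{2l}$. They later treated the $i\phi^3$ field theory at order $g^2$ \cite{LW2}. These works leave three questions open. Does an actual potential have the required spectrum at nonzero coupling? Does (\ref{LWseries}) have a sum? Is degeneracy a true obstruction? We answer all three.

Let $M\ge3$ and $1\le\ell\le M-1$, and let $Q$ be a real polynomial of degree $M$ with leading coefficient $(-1)^{\ell+1}$. Consider
\begin{equation}\label{H}
H=p^2-Q(ix),\qquad \psi\to0\ \text{ along }\ \arg x=-\frac\pi2\pm\frac{(\ell+1)\pi}{M+2}.
\end{equation}
Up to scaling, these are all $\PT$-symmetric polynomial potentials of degree at least three, with all $\PT$-symmetric pairs of non-adjacent Stokes sectors. They include $H_g$ and $p^2+ix^{2n+1}$ on the real line, whose eigenvalues are positive \cite{Shin02,Shin05}. By a \emph{local partner} of $H$ we mean an operator $h=p^2+v(x)$ in $L^2(\mathbb R)$, with $v$ real and continuous, which is essentially self-adjoint on $C_c^\infty(\mathbb R)$ and whose spectrum is the set of eigenvalues of $H$.

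\begin{theorem}\label{T1}
$H$ has a local partner if and only if its eigenvalues are real. It then has exactly one with even $v$. This potential is analytic on $\mathbb R$ and meromorphic on $\mathbb C$, and it is given by Eqs.~(\ref{Theta}), (\ref{Phi}) and (\ref{tau}) below.
\end{theorem}

\begin{theorem}\label{T2}
Let $v_g$ be the even potential of Theorem~\ref{T1} for $H_g$.
(a) For every $R$ there is $g_R>0$ such that the series (\ref{LWseries}) is Borel summable in $g^2$, with sum $v_g(x)$, for $|x|<R$ and $0<g<g_R$.
(b) For every real $x$, $v_g(x)$ is real analytic in $g>0$. Hence the series determines the exact partner at every coupling.
\end{theorem}

\begin{theorem}\label{T3}
Let $H_0=\frac12\sum_i(p_i^2+m_i^2x_i^2)$, $m_i>0$, be degenerate. Then $H_0$ has a polynomial perturbation with unbroken $\PT$ symmetry whose eigenvalues are not reproduced, even at order $g$, by any $H_0+\sum_ng^nv_n(x)$ with real polynomials $v_n$.
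\end{theorem}

We use several classical tools. The reconstruction of a potential is due to Gelfand, Levitan and Marchenko \cite{GL,Mar}, and its determinant form to Dyson \cite{Dyson}. Spectra of potentials close to the harmonic one were characterized in \cite{MT,CKK}, but the spectra of (\ref{H}) grow faster than those. Counting functions made from Sibuya's solutions \cite{Sib} appear in \cite{DDT,Shin11,Ramond}. Borel summability of the individual eigenvalues of $H_g$ is due to Caliceti, Graffi and Maioli \cite{CGM}. Theorem~\ref{T2} needs control of all levels at once.

Our procedure is as follows. In Sec.~\ref{S2} we replace the diagonal Hamiltonian $H_N$ by an alternating sum $\Theta(t)$ over the exact spectrum and show that it is an entire function. In Sec.~\ref{S3} we build $v$ from $\Theta$, which proves Theorem~\ref{T1}. Section~\ref{S4} treats the $ix^3$ model and proves Theorem~\ref{T2}. Section~\ref{S5} proves Theorem~\ref{T3}, and Sec.~\ref{S6} concludes. The letters $c$ and $C$ denote positive constants that may change from line to line.

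\section{The Alternating Trace of a Real Spectrum}\label{S2}

Reality of the eigenvalues is clearly necessary in Theorem~\ref{T1}, so we assume it. The eigenvalues accumulate only at infinity and their arguments tend to zero \cite[Cor.~2.2]{Shin11}. After adding a constant to $H$, we can therefore list the distinct ones as $0<E_0<E_1<\cdots$. Put $\rho=\frac12+\frac1M$.

\begin{lemma}\label{L1}
There is a function $e(s)$, holomorphic for $|\arg s|<\delta$ and large $|s|$, such that $e(s)\sim c\,s^{1/\rho}$ there and $E_n=e(n)$ for large $n$.
\end{lemma}

\emph{Proof.} With $z=ix$ the equation is $\psi''=(Q(z)+E)\psi$. The central directions $\theta$ of its Stokes sectors are spaced by $\Delta=2\pi/(M+2)$, and $\rho\Delta=\pi/M$. Eigenfunctions decay in two directions $\pm\theta_*$. Changing $z$ to $-z$ if necessary, we have $\Delta\le\theta_*\le\pi/2$.

We use Sibuya's theorems \cite[Thms.~6.1, 19.1]{Sib}, restated in \cite[Sec.~3]{Shin11}. For each central direction there is a decaying solution $y_\theta$, entire in $E$. The Wronskians $W(y_\theta,y_{\theta+\Delta})$ are nonzero and independent of $E$. As $\lambda=e^{2i\theta}E\to\infty$ in a closed subsector of $|\arg\lambda|<\pi$,
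\begin{equation}
y_\theta(0)=\exp[K_M\lambda^\rho(1+o(1))],\qquad \mu_\theta\equiv\frac{y_\theta'(0)}{y_\theta(0)}\sim-e^{-i\theta}\lambda^{1/2},\qquad K_M>0 .
\end{equation}
Say that a holomorphic function has \emph{type} $a$ if it equals $\exp[(a+o(1))E^\rho]$ in a thin sector around the positive axis. For $|\theta|<\pi/2$, both $y_\theta(0)$ and $y_{\theta+\pi}(0)$, whenever defined, have type $K_Me^{2i\rho\theta}$. Their logarithmic derivatives are asymptotic to $-E^{1/2}$ and $+E^{1/2}$ respectively. Since adjacent Wronskians are constant, for $|\theta|+\Delta/2<\pi/2$ the difference
\begin{equation}\label{d}
d_\theta=\mu_{\theta+\Delta/2}-\mu_{\theta-\Delta/2}\quad\text{has type}\quad-2K_M\cos(\pi/M)\,e^{2i\rho\theta}.
\end{equation}

If $\theta_*<\pi/2$, the eigenvalue condition $\mu_{\theta_*}=\mu_{-\theta_*}$ reads $\sum d_\theta=0$. Here $\theta$ runs in steps of $\Delta$ between $\mp\theta_1$, with $\theta_1=\theta_*-\Delta/2$. Since $0<2\rho\theta_1<\pi$, the two end terms have non-real, conjugate types. In a thin enough sector, the other terms are exponentially smaller than both.

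If $\theta_*=\pi/2$, let $r_\pm=y_{\pm(\pi/2-\Delta)}$ and $l_\pm=y_{\pm(\pi/2+\Delta)}$. For large $E$ in the sector, $r_\pm$ and $l_\pm$ are independent. Hence $y_{\pm\pi/2}$ is proportional to $r_\pm+c_\pm l_\pm$, where the constants $c_\pm\ne0$ are ratios of adjacent Wronskians. Expand $W(r_++c_+l_+,r_-+c_-l_-)=0$. The terms $W(r_+,l_-)$ and $W(l_+,r_-)$ have types $2K_Me^{\pm i\alpha}$ with $\alpha=\pi/2-\pi/M$. The term $W(r_+,r_-)$ is $r_+(0)r_-(0)$, of type $2K_M\cos\alpha$, times a sum of terms (\ref{d}) with $2\rho|\theta|<\pi/2$. It is thus exponentially smaller. The same holds for $W(l_+,l_-)$.

In both cases the eigenvalue condition is $A_++A_-=0$, where $A_\pm$ have non-real, conjugate types. It can be written as $e^{2\pi i\nu(E)}=1$, with $\nu$ holomorphic and $\nu\sim cE^\rho$. By Cauchy's estimate, $(\nu^{1/\rho})'$ tends to a positive constant in a smaller sector. So $\nu$ is invertible there for large $|E|$, and $\Re\nu$ increases along the real axis. Thus $\nu(E_n)=n+n_0$ for large $n$ and some integer $n_0$, and we take $e(s)=\nu^{-1}(s+n_0)$. $\square$

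We now define the \emph{alternating trace}
\begin{equation}\label{Theta}
\Theta(t)=\lim_{\varepsilon\downarrow0}\sum_{n\ge0}(-1)^ne^{-\varepsilon n}\cos\big(t\sqrt{E_n}\big).
\end{equation}
For large $n_1$, the terms with $n\ge n_1$ add up to
\begin{equation}
\frac1{2i}\int\frac{e^{-\varepsilon s}\cos\big(t\sqrt{e(s)}\big)}{\sin\pi s}\,ds,
\end{equation}
taken counterclockwise around the wedge $|\arg(s-n_1+\frac12)|\le\delta/2$. On this contour $1/\sin\pi s$ decays like $e^{-c|s|}$. The cosine is at most $\exp(C|t||s|^{1/2\rho})$, and $1/2\rho<1$. The limit (\ref{Theta}) therefore exists locally uniformly for complex $t$. So $\Theta$ is an even entire function, with $\Theta(0)=\frac12$. The same argument applies to the harmonic spectrum $E_n=2n+1$.

\section{The Local Potential from the Alternating Trace}\label{S3}

Let $(f_1*f_2)(t)=\int_0^tf_1(s)f_2(t-s)\,ds$, and define the odd entire functions
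\begin{equation}\label{Phi}
B(t)=\frac{2\Theta(t)-1}{t},\qquad \Phi=\sum_{r\ge1}\frac{B^{*r}}{r!}.
\end{equation}
Let $F_x$ be the integral operator on $L^2(0,1)$ with kernel $\frac x2[\Phi(x(s+s'))+\Phi(x|s-s'|)]$. We claim that the even partner is
\begin{equation}\label{tau}
v(x)=-2\frac{d^2}{dx^2}\log\tau(x),\qquad \tau(x)=\det(1+F_x).
\end{equation}
Here $\tau$ is defined by Fredholm's series. By Hadamard's inequality it is entire in $x$, and it is even because $\Phi$ is odd. The same bound shows that the map
\begin{equation}\label{map}
\Theta\big|_{|t|<2R}\longmapsto\tau\big|_{|x|<R}
\end{equation}
is holomorphic in the supremum norms and Lipschitz on bounded sets.

\subsection{Existence and uniqueness}

The zeros and poles of
\begin{equation}
G(E)=\prod_{k\ge0}\frac{1-E/E_{2k+1}}{1-E/E_{2k}}
\end{equation}
interlace, so $G$ maps the upper half-plane into itself. Lemma~\ref{L1} gives $E_{n+1}/E_n-1\sim1/(\rho n)$, whence $G(-\infty)=\prod_kE_{2k}/E_{2k+1}=0$. It follows that $G(E)=\sum_kw_k/(E_{2k}-E)$ with $w_k>0$. Set
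\begin{equation}
\Psi(t)=\sum_kw_k\frac{1-\cos(t\sqrt{E_{2k}})}{E_{2k}}\qquad(t\ge0).
\end{equation}

To compute $\Psi$, we extend all functions of $t$ by zero to $t<0$ and treat them as distributions. Then $A=\Psi''$ has Laplace transform $\hat A(\kappa)=\kappa G(-\kappa^2)$, and
\begin{equation}\label{Lap}
-\partial_\kappa\hat A=\Big[\sum_n\frac{2(-1)^n\kappa}{E_n+\kappa^2}-\frac1\kappa\Big]\hat A .
\end{equation}
The uniformly convergent series $\sum(-1)^n(1-\cos t\sqrt{E_n})/E_n$ is even, vanishes at $0$, and has second derivative $\Theta$. Cutting it off at $t=0$ therefore creates no delta function in its second derivative. Termwise integration shows that the bracket in (\ref{Lap}) is the Laplace transform of $2\Theta-1=tB$. Thus $tA=(tB)*A$.

Multiplication by $t$ is a derivation of the convolution product. Hence $t\,[A*\exp_*(-B)]=0$, where $\exp_*$ is the convolution exponential. This gives $A=c_0\exp_*B=c_0(\delta+\Phi)$, that is,
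\begin{equation}\label{Psi}
\Psi(t)=c_0\Big[t+\int_0^t(t-s)\Phi(s)\,ds\Big].
\end{equation}
We have $c_0>0$, because $\Psi$ is nonnegative and not identically zero.

We now use the Gelfand--Levitan theorem in Marchenko's form \cite[Sec.~2.3]{Mar}. Let $\sigma$ be a positive measure on $(0,\infty)$ with the following two properties.
\begin{itemize}
\item[(i)] $\Psi_\sigma(t)=\int\lambda^{-1}(1-\cos t\sqrt\lambda)\,d\sigma(\lambda)$ is smooth on $[0,\infty)$, with $\Psi_\sigma'(0)=1$ and $\Psi_\sigma''(0)=0$.
\item[(ii)] No nonzero compactly supported $f\in L^2(0,\infty)$ has $\int f(x)\cos(x\sqrt\lambda)\,dx=0$ for $\sigma$-almost all $\lambda$.
\end{itemize}
Put $F(x,y)=\frac12[\Psi_\sigma''(x+y)+\Psi_\sigma''(|x-y|)]$. Then the equation
\begin{equation}\label{GLeq}
\mathcal K(x,y)+F(x,y)+\int_0^x\mathcal K(x,s)F(s,y)\,ds=0
\end{equation}
is uniquely solvable for every $x>0$. Moreover, $\sigma$ is a spectral measure of $p^2+v$ on the half-line with $\psi'(0)=0$, where $v=2\frac d{dx}\mathcal K(x,x)$.

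Take $\sigma=c_0^{-1}\sum_kw_k\delta_{E_{2k}}$. Property (i) follows from (\ref{Psi}). The integral in (ii) is an entire function of $\lambda$ of order at most $\frac12$. The points $E_{2k}$ have convergence exponent $\rho>\frac12$, so the integral can vanish at all of them only if $f=0$. Unique solvability of (\ref{GLeq}) means that $\tau$ has no real zeros. Fredholm's identity $\mathcal K(x,x)=-\tau'/\tau$ then gives (\ref{tau}). In particular $v$ extends to an even function, analytic on $\mathbb R$ and meromorphic on $\mathbb C$.

By Parseval's identity, $p^2+v$ is nonnegative on compactly supported functions obeying the boundary condition. It is therefore in the limit-point case at infinity \cite{Hartman}. Consequently $\sigma$ is the spectral measure of the unique self-adjoint Neumann operator. Its Weyl function $-\psi(0)/\psi'(0)$, with $\psi$ the square-integrable solution, equals $G/c_0$. The poles $E_{2k}$ are the Neumann eigenvalues and the zeros $E_{2k+1}$ are the Dirichlet eigenvalues. These are the even and odd levels of $h=p^2+v$ on the whole line, so the spectrum of $h$ is exactly $\{E_n\}$.

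For any other even partner, the Neumann and Dirichlet levels interlace, starting with a Neumann level. Its Weyl function thus has the same zeros and poles as $G$. A meromorphic function preserving the upper half-plane is fixed by its zeros and poles up to a positive factor \cite{Levin}. The universal behavior $(-E)^{-1/2}$ at infinity fixes that factor, and the Weyl function determines the potential \cite{Mar}. This proves Theorem~\ref{T1}.

Sending the $n$th eigenfunction of $H$ to that of $h$ intertwines the two operators. The map is isometric for the inner product that makes the eigenfunctions of $H$ orthonormal. For $ix^3$ it cannot be bounded with bounded inverse in $L^2$ \cite{SK}.

\subsection{Sum rules}

The comparison with perturbation theory rests on sum rules, which are a form of the trace formulas of \cite{GS,GHSZ}. For a differential operator $A$ with Weyl symbol $A_W(x,p)$, put $\Str A=\frac12A_W(0,0)$. The Moyal commutator involves only odd-order derivatives of each symbol, and those of an even symbol vanish at the origin. Hence
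\begin{equation}\label{cyc}
\Str[A,K]=0\quad\text{if $K$ commutes with parity.}
\end{equation}

\begin{lemma}\label{L2}
Let $h$ be the partner above, or the harmonic oscillator. Then
\begin{equation}\label{sum}
I_j\equiv(-1)^j\Theta^{(2j)}(0)=\Str h^j .
\end{equation}
Each $v^{(2j)}(0)$ is a universal polynomial in $\Str h,\dots,\Str h^{j+1}$. This last statement also holds for formal even potentials.
\end{lemma}

\emph{Proof.} The kernel of $\sin(t\sqrt h)/\sqrt h$ vanishes for $|x-y|>|t|$. Elsewhere it equals $\frac12\operatorname{sgn}(t)\mathcal R(t,x,y)$, where $\mathcal R$ is the smooth Riemann function of the wave equation. Its Weyl symbol,
\[
\tfrac12\int_{-t}^te^{-ips}\,\mathcal R\big(t,x+\tfrac s2,x-\tfrac s2\big)\,ds,
\]
is therefore smooth in $(t,x,p)$. Its $(2j+1)$th derivative in $t$ at $t=0$ is the symbol of $(-h)^j$. After smearing in $t$, the operator is trace class with a continuous kernel. Taking its trace against parity gives, as distributions in $t$,
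\[
\sum_n(-1)^n\frac{\sin(t\sqrt{E_n})}{\sqrt{E_n}}=\frac12\int_{-t/2}^{t/2}\mathcal R(t,x,-x)\,dx .
\]
The left side is $\int_0^t\Theta$, and the right side is half the symbol at $x=p=0$. Differentiation proves (\ref{sum}).

By (\ref{cyc}), the part of $\Str h^{j+1}$ linear in $v$ is $(j+1)\Str(vp^{2j})=\frac{j+1}2(-\frac14)^jv^{(2j)}(0)$. The other terms contain only lower derivatives of $v$. The system is thus triangular and can be inverted. $\square$

For example, $v(0)=2I_1$ and $v''(0)=8I_1^2-4I_2$.

\section{Borel Summation in the $ix^3$ Model}\label{S4}

Put $\beta=g^2$. We first derive a quantization condition valid for all levels and for complex $\beta$. We then use it to sum $\Theta$, and finally identify the resulting series with (\ref{LWseries}).

\subsection{A uniform quantization condition}

For a monic cubic $P(\zeta)$, let $S\sim\frac25\zeta^{5/2}$ be the primitive of $\sqrt P$ at infinity that contains only half-integer powers. Let $y_j$ be the solution of $\psi''=P\psi$ with
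\[
y_j\sim i^jP^{-1/4}e^{-(-1)^jS}\qquad\text{in sector $j$:}\quad|\arg\zeta-2\pi j/5|<\pi/5 .
\]
Then $W(y_j,y_{j+1})=2i$ and $y_{j+5}=-y_j$. Sibuya's Stokes multipliers $C_j[P]=W(y_{j-1},y_{j+1})/2i$ are entire in the coefficients of $P$ \cite{Sib}. By construction they are invariant under translations of $\zeta$, and $C_0$ is real for real $P$. With $\omega=e^{2\pi i/5}$,
\begin{equation}\label{Stokes}
C_j[P]=C_0[\omega^{2j}P(\omega^j\,\cdot\,)],\qquad C_0C_1=1+C_3 .
\end{equation}
The second relation is the Pl\"ucker identity for $y_{-1},y_0,y_1,y_2$.

With $\zeta=i\beta^{1/10}x$, the equation $H_g\psi=E\psi$ has $P=\zeta^3+\beta^{-2/5}\zeta^2+\beta^{-1/5}E$, and its eigenvalues are the zeros of $C_0$. Moreover $C_1\ne0$ for $g>0$ and $\Re E\ge0$. Indeed, a zero of $C_1$ gives a solution decaying at both ends of the line $ix=e^{-i\pi/6}s$, on which
\[
\psi_{ss}=(e^{-i\pi/3}E+e^{-2i\pi/3}s^2+ge^{-5i\pi/6}s^3)\psi .
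\]
Multiply by $e^{5i\pi/6}\bar\psi$, integrate, and take the imaginary part. This gives $\frac12\|\psi_s\|^2+\frac12\|s\psi\|^2+\Re E\,\|\psi\|^2=0$, which is impossible. So in this half-plane the eigenvalues are the solutions of $X=-1$, where $X\equiv C_3$.

Translating $\zeta$ by $-\frac23\beta^{-2/5}$ and using (\ref{Stokes}), we find
\begin{equation}\label{X}
X=C_0[\zeta^3+k^{-2/5}\zeta^2-\lambda],\qquad k=i\beta,\qquad \lambda=k^{-6/5}\big(\tfrac4{27}+\beta E\big),
\end{equation}
where $\arg k=\arg\beta+\pi/2$. For small fixed $\delta,\epsilon_0>0$ we work in the domain
\begin{equation}\label{dom}
-\tfrac\pi2-\delta<\arg\beta<\delta,\qquad\text{with}\quad|\arg E|<\tfrac\pi8+\delta\quad\text{or}\quad|\beta E|<2\epsilon_0 .
\end{equation}

\begin{lemma}\label{L3}
In (\ref{dom}) one has $X=e^{-i\pi b}$ with $b(\beta,E)$ holomorphic. Uniformly as $\lambda\to\infty$,
\begin{equation}\label{b}
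b=b_0+O\big(|\beta|(1+|\beta E|)^{-5/6}\big),\qquad b_0=\int_0^E{}_2F_1\big(\tfrac16,\tfrac56;1;-\tfrac{27}4\beta E'\big)\,dE' .
\end{equation}
For $\beta\downarrow0$ and $|\beta E|\le\epsilon_0$ there is a uniform expansion $\beta b\sim\beta b_0+\sum_{l\ge2}\beta^lS_l(\beta E)$, with holomorphic $S_l$.
\end{lemma}

\emph{Proof.} On the line $\zeta=ie^{-i\pi/12}s$, which joins sector $-1$ to sector $1$, the equation in (\ref{X}) becomes $\psi_{ss}=U\psi$ with
\[
U=e^{-5i\pi/12}\big[is^3+e^{i\pi/12}k^{-2/5}s^2+e^{i\pi/4}\lambda\big].
\]
Write $\lambda=\frac4{27}k^{-6/5}-ik^{-1/5}E$. For $\delta=0$ and $E$ in the sector, both terms have arguments in $[-\frac{29}{40}\pi,0]$. In the disc, the second term is a small correction to the first. Hence, for small $\delta$ and $\epsilon_0$,
\[
\Re(e^{i\pi/4}\lambda)\ge c|\beta|^{-6/5}(1+|\beta E|)\ge c|\lambda| .
\]
Also $\Re(e^{i\pi/12}k^{-2/5})>0$ and $|k^{-2/5}|\le C|\lambda|^{1/3}$. Thus $\Re(e^{5i\pi/12}U)>0$, $|\arg U|<11\pi/12$, and $|U|\ge c(|\lambda|+|s|^3)$.

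The first inequality rules out $\int(|\psi_s|^2+U|\psi|^2)\,ds=0$, so $X\ne0$. The second shows that $\Re\int\sqrt U\,ds$ is monotone along the line. The third gives $\int|U^{-1/4}(U^{-1/4})''|\,ds=O(|\lambda|^{-5/6})$. The Liouville--Green theorem \cite[Ch.~6, Sec.~11]{Olver} then shows that, on the whole line, $y_{\pm1}$ and their derivatives are given with relative error $O(|\lambda|^{-5/6})$ by
\[
e^{\pm i\pi/4}(-P)^{-1/4}\exp\Big(\pm\,\mathrm{f.p.}\!\int_s^{\pm\infty}\sqrt U\,ds\Big).
\]
Here $P$ is the cubic in (\ref{X}), and the finite part discards half-integer powers of the cutoff. Therefore
\[
X=e^{Z}\big(1+O(|\lambda|^{-5/6})\big),\qquad Z=\mathrm{f.p.}\!\int_{-\infty}^\infty\sqrt U\,ds .
\]
For fixed $\beta E$, a rescaling of $s$ makes $\beta$ the semiclassical parameter. The higher-order version of the theorem \cite[Ch.~10, Sec.~3]{Olver} gives the stated expansion.

It suffices to evaluate $Z$ for $k>0$ and small $\epsilon=\beta E$, and to continue analytically. Rescaling and closing the contour in the upper half-plane gives
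\[
Z=\frac1k\,\mathrm{f.p.}\!\int\sqrt{ix^3+x^2+\tfrac4{27}+\epsilon}\;dx=-\frac ik\oint\sqrt{z^2-z^3+\epsilon}\;dz,\qquad z=ix+\tfrac23 .
\]
The last contour encircles the two small roots, and the square root is close to $z$ on it. So $Z=0$ at $\epsilon=0$. Expanding the integrand,
\[
\partial_\epsilon Z=\frac\pi k\sum_{n\ge0}\binom{-1/2}{3n}\binom{3n}n\epsilon^n=\frac\pi k\,{}_2F_1\big(\tfrac16,\tfrac56;1;-\tfrac{27}4\epsilon\big).
\]
Hence $Z=-i\pi b_0$. $\square$

By Euler's integral, $b_0'$ and $b_0/E$ are averages of $(1+\frac{27}4u\beta E)^{-1/6}$ over $u\in[0,1]$ with positive weights. The argument of each value averaged lies between $0$ and $-\frac16\arg(\beta E)$. Since $\frac56\cdot\frac\pi8>\frac16\cdot\frac\pi2$, it follows that
\begin{equation}\label{Im}
\pm\Im b_0\ge c|E|(1+|\beta E|)^{-1/6}\qquad\text{for }\arg E=\pm\pi/8 .
\end{equation}
For $\beta>0$ it also follows that $\Re b_0\ge0$ and $\Re b_0'>0$ in the sector $\Sigma=\{|\arg E|\le\pi/8\}$. In particular $b_0$ is injective there.

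Let $\beta>0$. The points of $\Sigma$ where $b$ is an odd integer are exactly the eigenvalues. These are positive \cite{Shin02}, so none lies on $\partial\Sigma$. For small $\beta$, we apply Rouch\'e's theorem using (\ref{b}) and (\ref{Im}). It shows that $b=2n+1$ has one simple solution in $\Sigma$ if $n\ge0$, and none if $n<0$. This solution tends to $2n+1$ as $\beta\to0$. By the argument principle the count is the same for all $\beta>0$. Solutions with different $n$ are real and cannot meet, so they keep their order. We conclude that
\begin{equation}\label{quant}
b(\beta,E_n)=2n+1\qquad\text{for all }n\ge0,\ \beta>0 .
\end{equation}

\subsection{Summation of the potential}

Let $\Gamma$ be $\partial\Sigma$, oriented upward. Insert the factor $e^{-\varepsilon(b-1)/2}$, close the contour along curves $\Re b_0=2n$ with $n\to\infty$, and let $\varepsilon\to0$. By (\ref{quant}), the residue theorem gives
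\begin{equation}\label{cont}
\Theta_\beta(t)=\frac1{4i}\int_\Gamma\frac{\cos(t\sqrt E)}{\cos(\pi b/2)}\,db .
\end{equation}
By (\ref{b}) and (\ref{Im}), this integral is holomorphic in $\beta$ near every positive value. So is $\tau$, by (\ref{map}). Since $\tau(x)\neq0$ for real $x$ and $\beta>0$, Theorem~\ref{T2}(b) follows.

Now let $\beta$ be small, with $\arg\beta$ as in (\ref{dom}), and let $t$ be bounded. Cauchy's estimate shows that $\partial_Eb$ is bounded on $\Gamma$. The integrand of (\ref{cont}) is therefore at most
\[
C\exp\big[|t||E|^{1/2}-c|E|(1+|\beta E|)^{-1/6}\big].
\]
Thus $\Theta_\beta$ is holomorphic and bounded. As $\beta\to0$ it tends to the alternating trace $\Theta_0$ of the harmonic oscillator, for which $b=E$. The part of $\Gamma$ with $|\beta E|\ge\epsilon_0$ contributes only $O(e^{-c/|\beta|})$. The reflection $\Theta_\beta(t)=\overline{\Theta_{\bar\beta}(\bar t)}$ extends $\Theta_\beta$ to $|\arg\beta|<\pi/2+\delta$. On the opposite sector we define
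\[
\tilde\Theta_\beta(t)=\Theta_{-\beta}(it).
\]
The two sectors cover a punctured disc, and we claim that on their overlaps
\begin{equation}\label{overlap}
\Theta_\beta-\tilde\Theta_\beta=O(e^{-c/|\beta|}).
\end{equation}

By reflection it is enough to consider $|\arg\beta+\pi/2|<\delta$, that is, $|\arg k|<\delta$. The reality of $C_0$ in (\ref{X}), together with (\ref{b}), gives
\[
b(-\bar\beta,-\bar E)=-\overline{b(\beta,E)}\qquad(|\beta E|\le\epsilon_0).
\]
We have $\tilde\Theta_\beta(t)=\overline{\Theta_{-\bar\beta}(-i\bar t)}$. Truncate this integral at $|\beta E|=\epsilon_0$ and substitute $E\to-\bar E$. The result has the same integrand as (\ref{cont}), but its contour is the mirror image of $\Gamma$, with rays $\arg E=\pm7\pi/8$. Between the two contours $b=E(1+O(\epsilon_0))+O(\beta)$. So $\cos(\pi b/2)$ has no zeros there, and it is exponentially large on the connecting arcs $|\beta E|=\epsilon_0$. Cauchy's theorem proves (\ref{overlap}).

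Next apply the map (\ref{map}) to $\Theta_\beta$ and $\tilde\Theta_\beta$. By (\ref{overlap}), both images have the same limit $\tau_0$ as $\beta\to0$. By Lemma~\ref{L2}, the Taylor coefficients of $v_g$ at $0$ converge to those of $x^2$. Hence $\tau_0=e^{-x^4/24}$, which has no complex zeros. For any $R$ and sufficiently small $\beta$, formula (\ref{tau}) therefore gives bounded holomorphic potentials on $|x|<R$ in both sectors. Their difference on the overlaps is $O(e^{-c/|\beta|})$.

The Ramis--Sibuya theorem \cite[Ch.~XI]{HS} states that bounded holomorphic functions on sectors covering a punctured disc, with such differences, have a common Gevrey-1 expansion. Its constants depend only on the assumed bounds, so it applies uniformly in $x$. After decreasing $\delta$, we obtain holomorphic functions $u_l(x)$ with
\begin{equation}\label{Gev}
\Big|v_g(x)-\sum_{l<L}\beta^lu_l(x)\Big|\le C^{L+1}L!\,|\beta|^L\qquad\big(|x|<R,\ |\arg\beta|<\tfrac\pi2+\delta\big)
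\end{equation}
for all $L$ and all $|\beta|$ below a bound depending only on $R$. By Watson's theorem \cite{Sokal}, $\sum\beta^lu_l$ is Borel summable to $v_g$.

\subsection{Identification of the series}

It remains to prove $u_l=v_{2l}$. Let $\beta>0$ be small. Since $\beta b_0=\beta E+O((\beta E)^2)$, we can invert the expansion in Lemma~\ref{L3} on a fixed disc $|\beta b|\le\epsilon_1$. Taylor expansion of the inverse gives, on that disc,
\begin{equation}\label{inv}
E=\sum_{l<L}\beta^l\mathcal E_l(b)+O\big(\beta^L(1+|b|)^{L+1}\big),
\end{equation}
with polynomials $\mathcal E_l$. Write $\mathcal E=\sum\beta^l\mathcal E_l$. By (\ref{quant}), $\mathcal E(2n+1)$ is the asymptotic series of $E_n$, which is the Rayleigh--Schr\"odinger series \cite{CGM}. Thus $\mathcal E(p^2+x^2)$ is the diagonal Hamiltonian $H_N$ of \cite{LW}.

Differentiate (\ref{cont}) at $t=0$. Up to exponentially small terms, we may truncate the contour to $|\beta b|\le\epsilon_1$ and move it onto the imaginary $b$ axis. Then (\ref{inv}) gives, order by order in $\beta$,
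\begin{equation}
\Str(p^2+v_g)^j=I_j\sim\frac1{4i}\int_{-i\infty}^{i\infty}\frac{\mathcal E(b)^j\,db}{\cos(\pi b/2)}=\Str H_N^j=\Str h_v^j .
\end{equation}
The first equality is Lemma~\ref{L2}. The second is the same lemma for the harmonic oscillator, applied to each power of $b$. The last follows from (\ref{cyc}), because the generator $K$ in $h_v=e^{-K}H_Ne^K$ commutes with parity: it is obtained from the even operators $H_N$ and $x^{2n}$ by taking commutators and inverting $[p^2+x^2,\,\cdot\,]$.

By the second part of Lemma~\ref{L2}, $u_l$ and $v_{2l}$ have the same Taylor series at $x=0$. Both are holomorphic, so they coincide. This proves Theorem~\ref{T2}(a).

As a check, $\mathcal E(b)=b+\frac{g^2}{32}(15b^2+7)+O(g^4)$, and the Abel sums of $(-1)^n$ and $(-1)^n(2n+1)^2$ are $\frac12$ and $-\frac12$. Hence $v_g(0)=2I_1=-g^2/4+O(g^4)$, in agreement with (\ref{LWseries}).

\section{Multi-Variable Hamiltonians with a Degenerate Free Part}\label{S5}

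We now prove Theorem~\ref{T3}. Suppose that $\sum_in_im_i=0$ for a nonzero integer vector $n$. Let $\phi_\gamma$ be the real Fock eigenfunctions of $H_0$, with energies $E_\gamma$. Define the multi-indices
\[
\mu_i=2\max(n_i,0),\qquad\nu_i=2\max(-n_i,0),\qquad\gamma_i^*=|n_i| .
\]
Then $\mu\ne\nu$ and $E_\mu=E_\nu$. Both $\phi_\mu\phi_\nu$ and $\phi_\gamma^2$ are $\phi_0^2$ times a product of polynomials in the separate variables $x_i^2$. The exact degrees are $\gamma_i^*$ and $\gamma_i$ respectively. Therefore
\begin{equation}\label{lin}
\phi_\mu\phi_\nu=\sum_{\gamma\le\gamma^*}c_\gamma\phi_\gamma^2,\qquad c_{\gamma^*}\ne0 .
\end{equation}
In this finite sum, $\gamma^*$ has strictly the highest energy. Choose a real polynomial $f$ with $f(E_{\gamma^*})=1$ and $f(E_\gamma)=0$ for the other terms, and set
\begin{equation}
H_V=\big[H_0+gf(H_0)\big]_{x_1\to x_1+ig}.
\end{equation}
This is a non-Hermitian polynomial perturbation of $H_0$ with unbroken $\PT$ symmetry. Its eigenfunctions are $\phi_\gamma(x_1+ig,x_2,\dots)$ and its eigenvalues are $E_\gamma+gf(E_\gamma)$.

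Suppose that $H_0+gv_1(x)+\cdots$ has the same eigenvalues at order $g$. On the eigenspace of $H_0$ with energy $E$, the Hermitian matrix of $v_1$ then has the single eigenvalue $f(E)$. It is thus $f(E)$ times the identity. Integrating (\ref{lin}) against $v_1$ gives
\[
0=\langle\mu|v_1|\nu\rangle=\sum_\gamma c_\gamma f(E_\gamma)=c_{\gamma^*},
\]
a contradiction. Combined with \cite{LW}, this shows that all $\PT$-symmetric polynomial perturbations of $H_0$ with real perturbative spectrum have formal local partners if and only if $H_0$ is non-degenerate.

\section{Summary and Outlook}\label{S6}

For the Hamiltonians (\ref{H}), a local Hermitian partner exists exactly when the spectrum is real. No small coupling and no harmonic term are needed. The even partner is unique, and it is computed from the single entire function $\Theta$. In the $ix^3$ model it is the Borel sum of the series of Li and Wang. In several variables, no method can remove their non-degeneracy condition in general.

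Some questions remain. We have proved that $h$ is bounded below with the correct discrete spectrum, but we have not determined the pointwise behavior of $v$ at infinity. The Bohr--Sommerfeld rule suggests $v\sim c|x|^M$. Theorem~\ref{T1} does not cover momentum-dependent interactions, and we have proved Borel summability only for the cubic model. Finally, the example in Sec.~\ref{S5} depends on momentum, and it would be interesting to know whether a pure potential can produce the same obstruction.

\end{document}
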